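\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fuk}{Fuk}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ev}{ev}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prps}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
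\numberwithin{equation}{section}

\title{On projective twists in Fukaya categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Dehn twist about a Lagrangian projective space in an exact or monotone symplectic manifold acts on the mod $2$ Fukaya category as the $\PP$-twist, as conjectured by Huybrechts and Thomas. We also prove this in characteristic zero, under a cohomological assumption, and for families of projective spaces.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$\PP^n$-object} $E$ is a Calabi--Yau object whose graded endomorphism ring is $k[h]/(h^{n+1})$ with $h$ of degree $2$. Huybrechts and Thomas \cite{HT} attached to it an autoequivalence $P_E$, the \emph{$\PP$-twist}. It is the convolution, or double cone, of the complex
\begin{equation}\label{eqn-intro}
\hom(E,-)\otimes E[-2]
\xrightarrow{h^\vee\otimes 1-1\otimes h}
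\hom(E,-)\otimes E
\xrightarrow{\ev}\Id .
\end{equation}
On the other side of mirror symmetry, a Lagrangian $L\simeq\CP^n$ in a symplectic manifold $M$ gives rise to a symplectomorphism $\tau_L$, the \emph{projective twist} \cite[\S4b]{Se1}. The \emph{Huybrechts--Thomas conjecture} asserts that $\tau_L$ acts on the derived Fukaya category as $P_L$. It is the projective counterpart of Seidel's theorem that Dehn twists act as spherical twists \cite{Se2}. Harris gave it a precise form in \cite[Conjecture 1.1]{Ha} and proved it for $n=1$.

The closest earlier result is due to Mak and Wu \cite[Theorem 6.10]{MW1}. Working over $\FF_2$ in exact and monotone manifolds, they showed by Lagrangian surgery that $\tau_L$ is a double cone with the same three terms as \eqref{eqn-intro}. The maps between the terms were left undetermined, apart from partial results for Lagrangians meeting $L$ in one point. Their work on spherical space forms \cite{MW2} treats, on the level of objects, twists about real projective spaces in Liouville manifolds. Torricelli \cite{To} related projective twists in certain Liouville manifolds to Dehn twists in an auxiliary manifold.

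In this paper we determine the maps. We work in either of two settings:
\begin{itemize}
\item[(E)] $M$ is a Liouville manifold and the objects of $\Fuk(M)$ are closed exact Lagrangians.
\item[(M)] $M$ is closed, simply connected and monotone, and the objects of $\Fuk(M)$ are closed monotone Lagrangians of minimal Maslov number at least $3$.
\end{itemize}
In setting (M) the ring $HF^*(L,L)$ is a deformation of $H^*(L)$. It is still generated by one element $h$, and \eqref{eqn-intro} still defines $P_L$. For $\RP^n$ and $\HP^n$ the shift $[-2]$ becomes $[-1]$ and $[-4]$, respectively.

\begin{theorem*}[see Theorem \ref{thm-main}]
In setting \textup{(E)} or \textup{(M)}, let $L\in\Fuk(M)$ be diffeomorphic to $\CP^n$, to $\HP^n$, or to $\RP^n$ with $n\geq2$. Then $\tau_L$ and $P_L$ are isomorphic $A_\infty$-endofunctors of $\Tw\Fuk(M;\FF_2)$.
\end{theorem*}

This is an isomorphism of functors, whereas \cite[Conjecture 1.1]{Ha} only asks for one on each object. In setting (M) the maps are not determined by their degrees and by the invertibility of the convolution. For instance, $h$ may be invertible, and then the complex with the terms of \eqref{eqn-intro} and the maps $h^\vee\otimes1$ and $0$ has convolution $\Id$.

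Our proof is a count of dimensions. Mak and Wu obtain the graph of $\tau_L$ from the diagonal $\Delta$ by two surgeries with $Q=L\times L$. The first is along the diagonal copy of $L$. The second is along the manifold of pairs of orthogonal lines. These are the minimum and the maximum of the distance function on $Q$, and their total Betti numbers add up to that of $Q$:
\begin{equation}\label{eqn-count}
(n+1)+n(n+1)=(n+1)^2 .
\end{equation}
This forces both surgery maps to be surjective on $HF^*(Q,-)$. A map out of $Q$ with this property is unique up to an automorphism of $Q$, and the two maps whose cones define $P_L$ have the same property.

The surgery triangles of \cite{MW1} are constructed over $\FF_2$. The same count allows us to lift them to characteristic zero when the diagonal is rigid:

\begin{theorem*}[see Theorem \ref{thm-zero}]
Let $L$ be as above and diffeomorphic to $\CP^n$ or $\HP^n$. Let $\Fuk(M)$ be graded by $\ZZ/N$ with $N\geq0$ even, with a background class for which $L$ is relatively spin. If $H^i(M;\FF_2)=0$ for all $i\equiv1\bmod N$, then $\tau_L\simeq P_L$ over every field of characteristic zero.
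\end{theorem*}

For $\ZZ$-graded categories the assumption is just $H^1(M;\FF_2)=0$. We do not treat odd characteristic, or closed manifolds which are not monotone.

Finally, Addington \cite{Ad} and Cautis \cite{Ca} generalised $\PP^n$-objects to \emph{$\PP^n$-functors}. We show that these correspond to coisotropic submanifolds fibred in projective spaces:

\begin{theorem*}[see Theorem \ref{thm-family}]
In setting \textup{(M)}, let $M$ have minimal Chern number at least $2$. Let $C\subset M$ be a projectively fibred coisotropic with fibre $\CP^n$ and a simply connected base. Assume that some class in $H^2(C;\FF_2)$ is non-zero on the fibres. Then, over $\FF_2$, the correspondence $C$ is a split $\PP^n$-functor and the fibred twist $\tau_C$ is its $\PP$-twist.
\end{theorem*}

The paper is arranged as follows. In \S\ref{sec-convolutions} and \S\ref{sec-ptwists} we set up the algebra. In \S\ref{sec-fukaya} and \S\ref{sec-surgery} we state the results from Floer theory which we use. In \S\ref{sec-criterion} we give a numerical criterion for a double cone to be a given convolution. The three theorems are deduced from it in \S\ref{sec-main}, \S\ref{sec-zero} and \S\ref{sec-family}.

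\section{Preliminaries}

\subsection{Convolutions and presentations}\label{sec-convolutions}

Fix a field $k$ and an integer $N\geq0$. Everything is graded by $\ZZ/N$, so $N=0$ is the $\ZZ$-graded case and $N=1$ the ungraded one. Odd $N$ is only allowed in characteristic $2$. Let $\D$ be the homotopy category of a pretriangulated $A_\infty$-category over $k$. We write $\Hom^*$ for the sum of the $\Hom^i$ over $i\in\ZZ/N$.

Fix $Q\in\D$ with $\End^*(Q)$ finite-dimensional. For any $Z\in\D$ the space $\Hom^*(Q,Z)$ is a right $\End^*(Q)$-module. Consider a complex
\begin{equation}\label{eqn-presentation}
Q[-d]\xrightarrow{\psi}Q\xrightarrow{e}Z
\end{equation}
and complete $e$ to an exact triangle
\begin{equation}\label{eqn-T}
Q\xrightarrow{e}Z\longrightarrow T\xrightarrow{i}Q[1].
\end{equation}
A \emph{convolution} of \eqref{eqn-presentation} is the cone of a map $j\colon Q[1-d]\to T$ with $i\circ j=\psi[1]$. Starting instead with the cone of $\psi$ produces the same objects \cite[Lemma 2.1]{AL}.

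\begin{defn}
A map $u\colon Q[a]\to Z$ is a \emph{cover} if it generates the $\End^*(Q)$-module $\Hom^*(Q,Z)$. The complex \eqref{eqn-presentation} is a \emph{presentation} if the following sequence is exact:
$$
\End^*(Q)\xrightarrow{\psi\circ(-)}\End^*(Q)\xrightarrow{e\circ(-)}\Hom^*(Q,Z)\longrightarrow0 .
$$
\end{defn}

Covers are right approximations in the sense of Auslander and Smal\o\ \cite{AuS}. The uniqueness in the next lemma is the argument by which Anno and Logvinenko showed that $\PP$-twists do not depend on any choices \cite[Lemma 2.2 and Theorem 3.1]{AL}.

\begin{lemma}\label{lem-lift}
If \eqref{eqn-presentation} is a presentation, then the map $j$ is unique and is a cover of $T$. In particular, a presentation has a unique convolution.
\end{lemma}

\begin{proof}
Apply $\Hom^*(Q,-)$ to \eqref{eqn-T}. As $e\circ(-)$ is surjective, the module map $i\circ(-)$ is injective. Its image is the kernel of $e\circ(-)$, which is generated by $\psi$. Hence $\psi[1]$ has exactly one preimage $j$, and $j$ generates $\Hom^*(Q,T)$.
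\end{proof}

\subsection{$\PP$-twists}\label{sec-ptwists}

Let $\A$ be a cohomologically unital $A_\infty$-category with finite-dimensional morphism complexes. Let $D(\A\text{-}\A)$ be the derived category of bimodules. An endofunctor $\Phi$ of $\Tw\A$ defines the bimodule $(X,Y)\mapsto\hom(X,\Phi Y)$. This bimodule determines $\Phi$ up to isomorphism, since the Yoneda embedding is fully faithful. We denote the two by the same symbol.

Let $L\in\A$ and $S=\End^*(L)$. Assume that $S$ has a basis $1,h,\dots,h^n$, where $h$ has degree $d$, and that either $d$ is even or $k$ has characteristic $2$. Then $S=k[h]/(p(h))$ for a monic polynomial $p$ of degree $n+1$. The functor $\hom(L,-)\otimes L$ is given by the bimodule
$$
\Q_L(X,Y)=\hom(L,Y)\otimes\hom(X,L).
$$
This bimodule is representable, so the Yoneda lemma gives
\begin{equation}\label{eqn-yoneda}
\Hom^*(\Q_L,\mathcal{N})\simeq H^*\mathcal{N}(L,L)
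\end{equation}
naturally in $\mathcal{N}\in D(\A\text{-}\A)$. Let $x,y\in\End^d(\Q_L)$ be the actions of $h$ on the two tensor factors. We have the complex
\begin{equation}\label{eqn-ptwist}
\Q_L[-d]\xrightarrow{x-y}\Q_L\xrightarrow{\ev}\Id .
\end{equation}

\begin{lemma}\label{lem-ptwist}
The complex \eqref{eqn-ptwist} is a presentation, and $\End^*(\Q_L)$ has dimension $(n+1)^2$.
\end{lemma}

\begin{proof}
By \eqref{eqn-yoneda} we have
$$
\End^*(\Q_L)=S\otimes S=k[x,y]/(p(x),p(y)),\qquad \Hom^*(\Q_L,\Id)=S,
$$
and $\ev\circ(-)$ is the multiplication $S\otimes S\to S$. It is surjective, and its kernel is the ideal $(x-y)$.
\end{proof}

\begin{defn}
The \emph{$\PP$-twist} $P_L$ is the convolution of \eqref{eqn-ptwist}.
\end{defn}

For $d=2$ and $p=h^{n+1}$ this is the functor of \cite{HT,Ha}. The view of it as a truncated bimodule resolution goes back to Grant \cite{Gr}.

\subsection{Fukaya categories}\label{sec-fukaya}

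Let $M$ be as in (E) or (M). Coefficients are in $\FF_2$ unless stated otherwise. We fix an $N$-fold Maslov covering and use graded Lagrangians \cite{Se1}; one can always take $N=1$. Write
$$
\A=\Fuk(M),\qquad \G=\Fuk(M\times M^-),\qquad D\G=H^0(\Tw\G).
$$
In setting (E) the objects of $\G$ may have cylindrical ends, as in \cite{MW1}, and their Floer cohomology is not wrapped. We use the following standard results.

\begin{itemize}
\item[(F1)] \emph{Correspondences} (\cite{MWW}, in the form used in \cite{AbS,MW1}). There is an $A_\infty$-functor $\M$ from $\G$ to $\A$-bimodules, and hence an exact functor $D\G\to D(\A\text{-}\A)$, with
$$H^*\M(Z)(X,Y)\simeq HF^*(X\times Y,Z).$$
It sends the diagonal $\Delta$ to $\Id$, the product $L\times L$ to $\Q_L$, and the graph $\{(\phi(q),q)\}$ of a compactly supported symplectomorphism $\phi$ acting on $\A$ to the functor $\phi$.

\item[(F2)] \emph{Clean intersections} \cite{Po,Sc}. If two Lagrangians $Z$ and $Z'$ intersect cleanly along a closed connected manifold $W$, then $\dim HF^*(Z,Z')\leq\dim H^*(W)$.

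\item[(F3)] \emph{Self-Floer cohomology} \cite{Oh,Bu,BC1}. If $Z$ is exact, then $HF^*(Z,Z)\simeq H^*(Z)$ as rings. Let $Z$ be monotone with minimal Maslov number $N_Z\geq2$. Then a multiplicative spectral sequence starts from $H^*(Z)$ and converges to $HF^*(Z,Z)$, and its $r$-th differential has degree $1-rN_Z$. Classes restricted from the ambient manifold survive. They are the leading terms of their images under the closed-open map.
\end{itemize}

The last fact is only needed in \S\ref{sec-family}.

\begin{itemize}
\item[(F4)] \emph{Quilts} \cite{WW}. Closed monotone manifolds with a fixed monotonicity constant, sequences of admissible Lagrangian correspondences, and quilted Floer cohomology form a $2$-category. Simply connected correspondences of minimal Maslov number at least $3$ are admissible. A sequence is isomorphic to its geometric composition when the latter is embedded. The transpose of a correspondence is its left and right adjoint, up to shifts. Poincar\'e duality identifies $\Hom^*(Z',Z)$ with a shift of the dual of $\Hom^*(Z,Z')$, naturally in $Z$ and $Z'$. The ring $\End^*(\Id_B)$ is $QH^*(B)$, and it acts on correspondences by the closed-open map.
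\end{itemize}

From now on $L\in\A$ is diffeomorphic to $\RP^n$ with $n\geq2$, to $\CP^n$, or to $\HP^n$. Accordingly, put $d=1$, $2$ or $4$.

\begin{lemma}\label{lem-ring}
There is $h\in HF^d(L,L)$ such that $1,h,\dots,h^n$ is a basis of $HF^*(L,L)$.
\end{lemma}

\begin{proof}
We have $H^*(L)=\FF_2[\eta]/(\eta^{n+1})$ with $\eta$ of degree $d$. This settles setting (E). In setting (M) the $r$-th differential in (F3) sends $\eta$ to degree $d+1-rN_L$. If $d=1$, this degree is negative because $N_L\geq3$. If $d$ is even, then $L$ is orientable and $N_L$ is even, so this degree is odd. In both cases $\eta$ survives, and the spectral sequence degenerates. Take any $h$ of degree $d$ with leading term $\eta$.
\end{proof}

Thus $P_L$ is defined.

\subsection{Projective twists and surgeries}\label{sec-surgery}

Give $L$ the standard metric, scaled so that its geodesics are closed of length $2\pi$. Let $\varphi_t$ be the unit speed geodesic flow on $T^*L\setminus L$. Identify a neighbourhood of $L$ in $M$ with a neighbourhood of $\{|\xi|\leq\epsilon\}$ in $T^*L$. For $\theta\in\{\pi,2\pi\}$ choose a smooth non-increasing function $\nu_\theta(r)$ which equals $\theta-r$ near $r=0$ and vanishes for $r\geq\epsilon$. Define a symplectomorphism of $M\setminus L$ by
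$$
\sigma_\theta(\xi)=\varphi_{\nu_\theta(|\xi|)}(\xi)
$$
near $L$ and by the identity elsewhere. The map $\sigma_{2\pi}$ extends by the identity over $L$. This extension is the \emph{projective twist} $\tau_L$. In $M\times M^-$ put
$$
Q=L\times L,\qquad
\Lambda=\overline{\{(\sigma_\pi(q),q)\}},\qquad
\Gamma=\{(\tau_L(q),q)\}.
$$

Let $\delta$ be the distance function on $L\times L$ and let $W=\delta^{-1}(\pi)$. If two points of $L$ are represented by unit vectors $a$ and $b$, then $\pi-\delta=2\arcsin|\langle a,b\rangle|$. So $W$ is the manifold of pairs of orthogonal lines, and near $W$ the function $(\pi-\delta)^2$ is smooth with a Morse--Bott minimum along $W$. For small $r=|\xi|>0$ the covector $(\varphi_{\pi-r}(\xi),-\xi)\in T^*Q$ lies over a point where $\delta=\pi-r$, and it equals $r\,d\delta$. Hence near $Q$ the set $\Lambda$ is the graph of the differential of $-\frac12(\pi-\delta)^2$. It follows that $\Lambda$ is a smooth Lagrangian and that
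\begin{equation}\label{eqn-clean}
Q\text{ and }\Lambda\text{ intersect cleanly along }W.
\end{equation}

Mak and Wu show that, up to Hamiltonian isotopy, $\Lambda$ is the surgery of $Q$ and $\Delta$ along $L$, and $\Gamma$ is the surgery of $Q$ and $\Lambda$ along $W$. They then apply the theorem of Biran and Cornea \cite{BC2} to the traces of these surgeries. The outcome is the following.

\begin{theorem}[{\cite[Theorem 1.1 and the proof of Theorem 6.10]{MW1}}]\label{thm-MW}
For suitable gradings of $\Lambda$ and $\tau_L$ there are exact triangles in $D\G$
\begin{equation}\label{eqn-surgery}
Q\xrightarrow{u}\Delta\to\Lambda\to Q[1],
\qquad
Q[1-d]\xrightarrow{v}\Lambda\to\Gamma\to Q[2-d].
\end{equation}
\end{theorem}

We always give $\tau_L$ this grading. We assume nothing about $u$ and $v$.

There is also a family version. A closed coisotropic $C\subset M$ is \emph{projectively fibred} if its null foliation is a fibre bundle $\varpi\colon C\to B$ with fibre $\CP^n$ and structure group $PU(n+1)$. A neighbourhood of $C$ is modelled on the associated bundle with fibre $T^*\CP^n$. Performing the constructions above fibrewise gives the \emph{fibred twist} $\tau_C$, its graph $\Gamma$, and a Lagrangian $\Lambda$. By the family version of the surgeries in \cite[Theorem 1.1]{MW1}, both \eqref{eqn-clean} and \eqref{eqn-surgery} hold with $d=2$ and
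$$
Q=C\times_BC,\qquad W=\{\text{pairs of orthogonal lines in a fibre}\}.
$$
Here $Q$ is graded so that its clean intersection with $\Delta$ has index $0$. We only use this when $M$ and $B$ are simply connected. All the Lagrangians and cobordisms involved are then simply connected, and hence monotone.

\section{Projective twists are $\PP$-twists}

\subsection{A criterion via dimension counts}\label{sec-criterion}

Let $\D$ and $Q$ be as in \S\ref{sec-convolutions}, and write
$$
\ell(Z)=\dim\Hom^*(Q,Z).
$$

\begin{lemma}\label{lem-count}
Let $Q[a]\xrightarrow{u}Z\to Z'\to Q[a+1]$ be an exact triangle. If $\ell(Z)+\ell(Z')\leq\ell(Q)$, then $u$ is a cover.
\end{lemma}

\begin{proof}
Let $s$ be the rank of $u\circ(-)\colon\End^*(Q)\to\Hom^*(Q,Z)$. The long exact sequence gives $\ell(Z')=(\ell(Q)-s)+(\ell(Z)-s)$. Therefore
$$
2(\ell(Z)-s)=\ell(Z)+\ell(Z')-\ell(Q)\leq0,
$$
and so $s=\ell(Z)$.
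\end{proof}

\begin{lemma}\label{lem-unique}
Any two covers $u,u'\colon Q[a]\to Z$ differ by an automorphism of $Q[a]$. In particular, their cones are isomorphic.
\end{lemma}

\begin{proof}
Let $E$ be the algebra of degree $0$ endomorphisms of $Q[a]$. Since $u$ and $u'$ are homogeneous generators of the same degree, we have $u'=u\alpha$ and $u=u'\beta$ for some $\alpha,\beta\in E$. The right ideal $I=\{\gamma\in E\mid u\gamma=0\}$ contains $1-\alpha\beta$, so $\alpha E+I=E$. By a theorem of Bass \cite[(20.9)]{La}, in a semilocal ring this equality implies that the coset $\alpha+I$ contains a unit. The algebra $E$ is finite-dimensional, hence semilocal. Any unit $\alpha'\in\alpha+I$ satisfies $u\alpha'=u'$.
\end{proof}

\begin{prps}\label{prps-criterion}
Let $Q[-d]\xrightarrow{\psi}Q\xrightarrow{e}Z_0$ be a presentation. Let
$$
Q\xrightarrow{u}Z_0\to Z_1\to Q[1],
\qquad
Q[1-d]\xrightarrow{v}Z_1\to Z_2\to Q[2-d]
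$$
be any exact triangles such that
$$
\ell(Z_0)+\ell(Z_1)\leq\ell(Q)
\qquad\text{and}\qquad
\ell(Z_1)+\ell(Z_2)\leq\ell(Q).
$$
Then $Z_2$ is isomorphic to the convolution of the presentation.
\end{prps}

\begin{proof}
By Lemma \ref{lem-count} both $u$ and $v$ are covers. Since $e$ is also a cover of $Z_0$, Lemma \ref{lem-unique} gives an isomorphism $t\colon Z_1\to T=\Cone(e)$. Then $t\circ v\colon Q[1-d]\to T$ is a cover. By Lemma \ref{lem-lift} so is the lift $j\colon Q[1-d]\to T$ of $\psi$. Applying Lemma \ref{lem-unique} again, we get
$$
Z_2\simeq\Cone(t\circ v)\simeq\Cone(j). \qedhere
$$
\end{proof}

\subsection{Lagrangian projective spaces}\label{sec-main}

\begin{theorem}\label{thm-main}
In setting \textup{(E)} or \textup{(M)}, let $L\in\Fuk(M)$ be diffeomorphic to $\CP^n$, to $\HP^n$, or to $\RP^n$ with $n\geq2$. For any $h$ as in Lemma \ref{lem-ring}, the $A_\infty$-endofunctors $\tau_L$ and $P_L$ of $\Tw\Fuk(M;\FF_2)$ are isomorphic.
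\end{theorem}

\begin{proof}
Apply $\M$ to \eqref{eqn-surgery}. By (F1) we obtain exact triangles
\begin{equation}\label{eqn-bimodule-triangles}
\Q_L\to\Id\to\M(\Lambda),
\qquad
\Q_L[1-d]\to\M(\Lambda)\to\tau_L
\end{equation}
in $D(\A\text{-}\A)$. We compute $\ell(-)=\dim\Hom^*(\Q_L,-)$ by means of \eqref{eqn-yoneda}. Lemmas \ref{lem-ring} and \ref{lem-ptwist} give
$$
\ell(\Q_L)=(n+1)^2,\qquad\ell(\Id)=n+1.
$$
The twist preserves the submanifold $L$, so
$$
\ell(\tau_L)=\dim HF^*(L,\tau_LL)=n+1 .
$$
The manifold $W$ fibres over $L$, and the fibre is a projective space of dimension $n-1$ over the same division algebra. So $\dim H^*(W)\leq n(n+1)$. By (F1), (F2) and \eqref{eqn-clean},
$$
\ell(\M(\Lambda))=\dim HF^*(Q,\Lambda)\leq n(n+1).
$$
In view of \eqref{eqn-count}, the triangles \eqref{eqn-bimodule-triangles} satisfy both inequalities of Proposition \ref{prps-criterion}. The complex \eqref{eqn-ptwist} is a presentation of $\Id$ by Lemma \ref{lem-ptwist}. Hence the bimodule $\tau_L$ is isomorphic to its convolution $P_L$, and so are the corresponding functors.
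\end{proof}

The following estimate is an example of what the maps add to the knowledge of the terms.

\begin{cor}
For $X,Y\in\Fuk(M;\FF_2)$ let $m$ be the dimension of
$$HF^*(L,Y)\otimes_{HF^*(L,L)}HF^*(X,L).$$
Then $\left|\dim HF^*(X,\tau_LY)-2m\right|\leq\dim HF^*(X,Y)$.
\end{cor}

\begin{proof}
Theorem \ref{thm-main} gives an exact triangle $\Cone(x-y)\to\Id\to\tau_L$. Evaluate it on $(X,Y)$. The endomorphism $x-y$ of $HF^*(L,Y)\otimes HF^*(X,L)$ has cokernel of dimension $m$, and therefore also kernel of dimension $m$. So the cohomology of the first term has dimension $2m$, and the long exact sequence gives the estimate.
\end{proof}

\subsection{Characteristic zero}\label{sec-zero}

In this subsection $L$ is $\CP^n$ or $\HP^n$, the integer $N\geq0$ is even, and the gradings refine the $\ZZ/2$-grading by orientations. We assume that
\begin{equation}\label{eqn-rigid}
H^i(M;\FF_2)=0\quad\text{for all }i\equiv1\bmod N .
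\end{equation}
Fix a background class in $H^2(M;\FF_2)$ which restricts to $w_2(L)$. It is preserved by $\tau_L$. Indeed, if $\dim L>2$, then $H^2(M;\FF_2)$ injects into the cohomology of the complement of a tubular neighbourhood of $L$. If $L=\CP^1$, then $\tau_L$ is isotopic to the square of a Dehn twist and acts trivially on cohomology. Since $H^1(M;\FF_2)=0$, the twist acts unambiguously on relative spin structures.

For relatively spin Lagrangians the categories $\A$ and $\G$, the functor $\M$, and its values on $\Delta$, $Q$ and $\Gamma$ in (F1) are defined over $\ZZ$, with the usual shift of the background class by $w_2(M)$ on one factor \cite{WW,MWW}. We use them over the local ring $O=\ZZ_{(2)}$. The morphism complexes of $\Tw\G_O$ are free over $O$ and have finitely generated cohomology. We write $\bar Z$ for the reduction of $Z$ modulo $2$.

\begin{lemma}\label{lem-nakayama}
Let $Z,Z'\in\Tw\G_O$.
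\begin{enumerate}
\item If $\Hom^{i+1}(\bar Z,\bar Z')=0$, then every element of $\Hom^i(\bar Z,\bar Z')$ lifts to $\Hom^i(Z,Z')$.
\item If a morphism $Z\to Z'$ reduces to an isomorphism, then it is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $H^i=\Hom^i(Z,Z')$. For every $i$ we have an exact sequence
$$
H^i\xrightarrow{2}H^i\longrightarrow\Hom^i(\bar Z,\bar Z')\longrightarrow H^{i+1}.
$$
If $\Hom^{i+1}(\bar Z,\bar Z')=0$, then $H^{i+1}=2H^{i+1}$, so $H^{i+1}=0$ by Nakayama's lemma. This proves (1). For (2), let $K$ be the cone of the morphism. Then $\End^*(\bar K)=0$, and the same argument gives $\End^*(K)=0$.
\end{proof}

\begin{theorem}\label{thm-zero}
Under the assumptions of this subsection, $\tau_L$ and $P_L$ are isomorphic $A_\infty$-endofunctors of $\Tw\Fuk(M;k)$ for every field $k$ of characteristic zero.
\end{theorem}

\begin{proof}
We first lift the triangles \eqref{eqn-surgery} to $O$. Over $\FF_2$ the algebra $\End^*(Q)\simeq HF^*(L,L)^{\otimes2}$ lies in even degrees. By (F1), the dimensions of $\Hom^*(Q,-)$ in $D\G$ are those computed in the proof of Theorem \ref{thm-main}. So $u$ is a cover by Lemma \ref{lem-count}. It follows that $\Hom^*(Q,\Delta)$ lies in even degrees. It also follows that $\Hom^*(Q,\Lambda)$ embeds into $\Hom^*(Q,Q[1])$, and so lies in odd degrees.

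By Lemma \ref{lem-nakayama}(1) the map $u$ lifts to a map $u_O\colon Q_O\to\Delta_O$. Put $\Lambda_O=\Cone(u_O)$. Its reduction is isomorphic to $\Lambda$. The map $v$ is an element of $\Hom^{d-1}(Q,\Lambda)$, and $\Hom^d(Q,\Lambda)=0$ as $d$ is even. So $v$ lifts to a map $v_O\colon Q_O[1-d]\to\Lambda_O$. The reduction of $\Cone(v_O)$ is isomorphic to $\Gamma$.

Since $\Gamma$ is diffeomorphic to $M$, (F3) and \eqref{eqn-rigid} give $HF^1(\Gamma,\Gamma;\FF_2)=0$. By both parts of Lemma \ref{lem-nakayama}, the last isomorphism lifts to an isomorphism $\Cone(v_O)\simeq\Gamma_O$. Applying $\M$ and extending scalars to $k$, we obtain exact triangles of bimodules
$$
\Q_L\to\Id\to\M(\Lambda_O)\otimes k,
\qquad
\Q_L[1-d]\to\M(\Lambda_O)\otimes k\to\tau_L .
$$

As $HF^*(L,L;\FF_2)$ lies in even degrees, the $O$-module $HF^*(L,L;O)$ is free and reduces to it. By Nakayama's lemma, the powers $1,h,\dots,h^n$ of a lift of $h$ form a basis. So $P_L$ is defined over $k$, and Lemma \ref{lem-ptwist} gives $\ell(\Q_L)=(n+1)^2$. By \eqref{eqn-yoneda} and universal coefficients, the values of $\ell$ on the other three bimodules are at most their values over $\FF_2$. Proposition \ref{prps-criterion} now gives $\tau_L\simeq P_L$.
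\end{proof}

\subsection{Families}\label{sec-family}

We return to coefficients in $\FF_2$. Let $M$ be as in (M), with minimal Chern number $c\geq2$. Let $\varpi\colon C\to B$ be a projectively fibred coisotropic in $M$ with $B$ simply connected. Assume that some $\eta\in H^2(C)$ is non-zero on the fibres. This holds, for example, if $n$ is even or if $C$ is the projectivisation of a vector bundle.

Every sphere in $B$ lifts to a sphere in $C$, with the same area and the same Chern number. So $B$ is monotone with the same constant as $M$, and $C\subset M\times B^-$ is a simply connected Lagrangian of minimal Maslov number $2c\geq4$. Let $F\colon B\to M$ be this correspondence, viewed in the $2$-category of (F4). Let $R$ be its right adjoint, with unit $\iota\colon\Id_B\to RF$ and counit $e\colon FR\to\Id_M=\Delta$.

The geometric composition of $R$ and $F$ over $B$ is embedded and equals $Q=C\times_BC$. Hence $FR\simeq Q$. The gradings agree, since for both of them the intersection with $\Delta$ has index $0$. Put $b=\dim H^*(B)$.

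\begin{lemma}\label{lem-monad}
There is $h\in\End^2(F)$ such that the maps $a_i=Rh^i\circ\iota$ define an isomorphism
$$
a\colon\bigoplus_{i=0}^n\Id_B[-2i]\longrightarrow RF .
$$
Moreover, $\dim\End^*(FR)=(n+1)^2b$.
\end{lemma}

\begin{proof}
By the Leray--Hirsch theorem, $H^*(C)$ is free over $H^*(B)$ with basis $1,\eta,\dots,\eta^n$. In the spectral sequence (F3) for $C$ the classes from $B$ survive. So does $\eta$, because $3-2cr<0$ for $r\geq1$. Thus the spectral sequence degenerates. Choose $h$ of degree $2$ with leading term $\eta$. Comparing leading terms, we see that $\End^*(F)$ is free over $\End^*(\Id_B)=QH^*(B)$ with basis $1,h,\dots,h^n$.

Let $X$ be the source of $a$. The adjunction isomorphism $\Hom^*(\Id_B,RF)\simeq\End^*(F)$ sends $a_i\circ\gamma$ to $h^i\circ F\gamma$. So $\Hom^*(\Id_B,a)$ is bijective. By Poincar\'e duality $\Hom^*(a,\Id_B)$ is bijective, and hence so is $\Hom^*(a,X)$. Therefore there is $r\colon RF\to X$ with $r\circ a=1$.

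The idempotent $ar$ cuts out a subspace $ar\End^*(RF)\,ar\simeq\End^*(X)$ of dimension $(n+1)^2b$. On the other hand, $R$ is adjoint to $F$ on both sides up to shift, so
$$
\dim\End^*(RF)=\dim\Hom^*(R,RFR)=\dim\End^*(FR).
$$
By (F3) this is at most $\dim H^*(Q)=(n+1)^2b$. So equality holds, the subspace is all of $\End^*(RF)$, and $ar=1$.
\end{proof}

In the monad $RF$ the product of $a_1$ and $a_i$ is $a_{i+1}$ for $i<n$. By Poincar\'e duality the left adjoint of $F$ is $R[2n]$. Thus $F$ is a split $\PP^n$-functor in the sense of \cite{Ad,Ca}, with respect to the autoequivalence $[-2]$. Let $h'\in\End^2(R)$ be the mate of $h$. Put $x=hR$ and $y=Fh'$, so that $e\circ x=e\circ y$. By definition, the \emph{$\PP$-twist} of $F$ is the convolution in $D\G$ of
\begin{equation}\label{eqn-family}
FR[-2]\xrightarrow{x-y}FR\xrightarrow{e}\Delta .
\end{equation}

\begin{lemma}\label{lem-family}
The complex \eqref{eqn-family} is a presentation.
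\end{lemma}

\begin{proof}
By adjunction, $\beta\mapsto e\circ F\beta$ is a bijection from $\End^*(R)$ to $\Hom^*(FR,\Delta)$. In particular $e$ is a cover, as in \cite[Theorem 3.1]{AL}.

The adjunction isomorphism $\End^*(FR)\simeq\Hom^*(R,RFR)$ sends $x^i\circ F\beta$ to $a_iR\circ\beta$. By Lemma \ref{lem-monad}, every $\theta\in\End^*(FR)$ is therefore of the form $\sum_{i=0}^nx^i\circ F\beta_i$ with $\beta_i\in\End^*(R)$. The maps $x$ and $y$ commute by the interchange law, so $e\circ x^i=e\circ y^i$. Hence
$$
e\circ\theta=e\circ F\Bigl(\sum_i h'^{\,i}\circ\beta_i\Bigr).
$$
If this vanishes, then $\sum_i h'^{\,i}\circ\beta_i=0$, and so $\sum_i y^i\circ F\beta_i=0$. In that case
$$
\theta=\sum_i(x^i-y^i)\circ F\beta_i
$$
lies in $(x-y)\circ\End^*(FR)$.
\end{proof}

\begin{theorem}\label{thm-family}
Under the assumptions of this subsection, $F$ is a split $\PP^n$-functor and the graph of $\tau_C$ is isomorphic in $D\Fuk(M\times M^-;\FF_2)$ to its $\PP$-twist.
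\end{theorem}

\begin{proof}
The first assertion was shown above. For the second, consider the family version of the triangles \eqref{eqn-surgery}. By Lemma \ref{lem-monad} we have $\ell(Q)=(n+1)^2b$.

The Lagrangian $Q$ meets $\Delta$ cleanly along $C$. It meets $\Lambda$ cleanly along $W$, which is a $\CP^{n-1}$-bundle over $C$. So (F2) gives
$$
\ell(\Delta)\leq(n+1)b,\qquad\ell(\Lambda)\leq n(n+1)b .
$$
The symplectomorphism $\tau_C\times\mathrm{id}$ preserves $Q$ and takes $\Delta$ to $\Gamma$, so $\ell(\Gamma)=\ell(\Delta)$. By \eqref{eqn-count} both inequalities of Proposition \ref{prps-criterion} hold. Together with Lemma \ref{lem-family}, this shows that $\Gamma$ is the convolution of \eqref{eqn-family}.
\end{proof}

\end{document}
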